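\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}

\title{A Converse to the Quantum Obstruction to Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the obstruction of Frohman and Kania-Bartoszy\'nska to embedding a three-manifold in the three-sphere. The sharpened obstruction is complete when the boundary has genus at most one. For every other boundary we construct a manifold that does not embed, although no Reshetikhin--Turaev theory distinguishes it from the manifolds that do.
\end{abstract}

\maketitle

\section{Introduction}

The $3$-manifold invariants of Witten and of Reshetikhin and Turaev \cite{RT} were introduced as complex numbers, and later turned out to be algebraic integers (see \cite{BCL}). Frohman and Kania-Bartoszy\'nska \cite{FK} put this arithmetic to topological use. For an odd prime $r$ they formed the ideal $I_r(M)$ generated by the level $r$ invariants of all closed manifolds containing $M$, and its Turaev--Viro analogue $I_r^{TV}(M)$. They proved that these ideals obstruct embeddings, and gave an estimate for the second. In particular, if either ideal is proper then $M$ does not embed in $S^3$.

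Gilmer and Masbaum \cite{GM} found finite generating sets for the $SO(3)$ version of the ideal, and Qazaqzeh \cite{Q} treated $SU(2)$. Recently Belletti and Detcherry \cite{BD}, and Detcherry, Godfard and Santharoubane \cite{DGS}, used strong approximation to produce many manifolds whose ideals are proper. These results give necessary conditions for an embedding to exist. Embeddability in $S^3$ can be decided by normal surface theory \cite{MSTW}, but we know of no earlier theorem deducing it from the vanishing of quantum obstructions.

In this paper we prove such a theorem and find the exact range of boundaries for which it holds. We use only those closed manifolds that are homology spheres and in which the complement of $M$ consists of handlebodies. We also allow all theories, among them those of finite groups. Suppose that $\partial M$ is a torus. Then the resulting ideals have explicit generators, and they are all trivial exactly when $M$ embeds in $S^3$ or belongs to an explicit family of graph manifolds (Theorem \ref{ideals}). If we keep the values of the invariants, rather than the ideals they generate, no exceptions remain (Theorem \ref{complete}). By contrast, there are hyperbolic manifolds with torus boundary that do not embed in $S^3$ and for which all the ideals of \cite{FK} and \cite{GM} are trivial. Once the genera of the boundary components add up to two or more, the converse fails, even if the whole quantum invariant of $M$ is used (Theorem \ref{sharp}).

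Our target is always $S^3$. Funar's torus bundles with equal Turaev--Viro invariants \cite{Fu} show that no converse should be expected for an arbitrary target. Our counterexamples, like his, rest on the congruence property of the torus representations.

Section 2 collects what we need about surgery. In Section 3 we define the obstruction and state the theorems. Section 4 proves the converse by combining Hempel's method of gluing finite covers \cite{He} with the relative cubulation of Einstein and Groves \cite{EG1}. The last section contains the counterexamples and a comparison with the original ideals.

\section{TQFT and Surgery}

Three-manifolds are compact, connected and oriented, and homology spheres are integral. The {\em genus} of a closed surface is the sum of the genera of its components. A {\em slope} on a torus is a primitive homology class. We write $\langle\ ,\ \rangle$ for the intersection number, and call its absolute value the {\em distance}. We use geometrization freely. With \cite{He}, it implies that the fundamental group of any closed $3$-manifold other than $S^3$ has a nontrivial finite quotient.

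\subsection{Partition Functions}
A {\em theory} $Z$ is the TQFT of a modular category over $\mathbb{C}$ \cite{Tu}. For closed $Y$ we normalize the number $Z(Y)$ so that $Z(S^3)=1$. If $M$ has boundary then $Z(M)$ is a vector, defined up to powers of a root of unity $\kappa$.

Two families will be used. For an integer $r\geq 3$, let $Z_r$ be the $SU(2)$ theory at $e^{2\pi i/r}$, whose closed invariant is the $\tau_r$ of \cite{KM}. For a finite group $G$, let $Z_G$ be the untwisted Dijkgraaf--Witten theory \cite{DW}, so that
\[ Z_G(Y)=|\mathrm{Hom}(\pi_1Y,G)|. \]

\subsection{Congruence}
For each theory fix a cube root $\zeta$ of $\kappa$. For $Z_r$ take $\zeta=e^{2\pi i(r-2)/8r}$. The normalized $S$-matrix and the matrix $\zeta^{-1}T$ define a linear representation of $SL_2(\Z)$. Its kernel contains a principal congruence subgroup $\Gamma(n)$, by \cite{NS} and \cite[Theorem II]{DLN}. If moreover $\zeta^n=1$, we call $n$ a {\em modulus} for the theory. Any multiple of a modulus is a modulus.

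An {\em $n$-surgery} replaces a solid torus by one whose meridian is congruent to the old meridian modulo $n$. Such surgeries, and their effect on quantum invariants, were studied by Lackenby \cite{La} and Gilmer \cite{G}.

\begin{lemma}\label{cong}
Let $M'$ be obtained from $M$ by $n$-surgeries. In every theory with modulus $n$, the invariants $Z(M')$ and $Z(M)$ agree up to a power of $\zeta$. If $M$ is closed, then $Z(M')=\zeta^jZ(M)$ with one integer $j$ for all these theories.
\end{lemma}

\proof
Congruent slopes differ by an element of $\Gamma(n)$. Write this element as a word in the standard generators. The same word in $S$ and $T$ is the scalar $\zeta^i$, where $i$ is the exponent sum of $T$. The gluing formula contributes a further power of $\kappa=\zeta^3$. Its exponent is a signature defect, which does not depend on the theory.
\qed

\subsection{The Casson Invariant}
A {\em homology solid torus} is a manifold $N$ with torus boundary and $H_1(N)=\Z$. Choose a basis $\mu,\nu$ of $H_1(\partial N)$ such that $\mu$ generates $H_1(N)$ and the {\em longitude} $\nu$ is null-homologous. The Dehn fillings of $N$ that are homology spheres are the fillings $N_k$ along $\mu+k\nu$, for $k\in\Z$. For a suitable sign of $\nu$ their Casson invariants satisfy
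\begin{equation}\label{casson}
\lambda(N_k)=\lambda(N_0)+k\,a(N),\qquad a(N)=\tfrac12\Delta_N''(1),
\end{equation}
where $\Delta_N$ is the normalized Alexander polynomial \cite{Sa}.

We need the following consequence of Habiro's work \cite{Ha}. Given a homology sphere $Y$ and an integer $n$, there is $f\in\Z[q]$ such that $f(e^{2\pi i/r})=Z_r(Y)$ for $3\leq r\leq n$, while $f(1)=f(-1)=1$ and $f'(1)=\pm6\lambda(Y)$. Also $Z_3(Y)=1$.

\begin{lemma}\label{habiro}
Let $Y$ be a homology sphere and $j$ an even integer. If $Z_r(Y)=e^{2\pi ij/r}$ for all divisors $r\geq3$ of $n$, then $6\lambda(Y)\equiv\pm j\pmod n$.
\end{lemma}

\proof
In $\Z[q^{\pm1}]$, the element $f-q^j$ is divisible by every cyclotomic factor of $q^n-1$, hence by $q^n-1$. Differentiate at $q=1$.
\qed

\subsection{Cable Spaces}
A {\em cable space} $C$ of type $(p,q)$, with $p\geq2$ and $q$ prime to $p$, is a Seifert space over an annulus with one cone point of order $p$, and
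\[ \pi_1C=\langle x,y,h\mid h\text{ central},\ (x^{-1}y)^ph^q=1\rangle. \]
Here $h$ is the fiber, the pair $x,h$ is a basis for the {\em outer} boundary torus, and $y,h$ is a basis for the {\em inner} one.

Fill the outer torus along a slope at distance $s$ from $h$. If $s=0$, the result has a lens space summand. Otherwise it is a Seifert space over a disk with cone orders $p$ and $s$. We denote any such space by $D(p,s)$. It is a homology solid torus when $p$ and $s$ are coprime, and its boundary is incompressible when $s\geq2$. Filling along $x+eh$ gives a solid torus with meridian
\begin{equation}\label{transfer}
py+(q+pe)h .
\end{equation}
We call (\ref{transfer}) the {\em transfer} of $x+eh$. The formula makes sense for $e$ in any commutative ring.

Suppose that $N=C\cup N'$, glued along the inner torus, is a homology solid torus. By Alexander duality, so is $N'$. Just as for a cable knot, $\pi_1N$ is obtained from $\pi_1N'$ by adjoining a $p$th root of $h$. Hence $h$ represents an integer $t$ prime to $p$ in $H_1(N')$, and represents $\pm pt$ in $H_1(N)$. Moreover $\Delta_N(z)$ is $\Delta_{N'}(z^p)$ times the polynomial of the $(p,t)$ torus knot, so that
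\begin{equation}\label{cable}
a(N)=p^2a(N')+\frac{(p^2-1)(t^2-1)}{24}.
\end{equation}

\section{Fillings and Ideals}

A {\em filling} of $M$ is a closed manifold obtained by gluing a handlebody, possibly a ball, to each component of $\partial M$. Let $\mathcal{F}(M)$ be the set of fillings that are homology spheres.

\begin{definition}
Let $H_Z(M)$ be the span of the numbers $Z(Y)$, $Y\in\mathcal{F}(M)$, over the algebraic integers. Let $I_Z(M)$ be the span of the numbers $Z(Y)$ for all closed $Y$ containing $M$. Either is called trivial if it contains $1$.
\end{definition}

For $Z_r$, for the Turaev--Viro theory $|Z_r|^2$, and for $Z_G$, these spans are ideals. In the first two cases, with $r$ an odd prime, $I_Z$ is the ideal $I_r$ or $I_r^{TV}$ of \cite{FK} with scalars extended. In the third case we write $H_G$ and $I_G$, and regard them as ideals of $\Z$.

\begin{definition}
The manifold $M$ is unobstructed if, for every finite set of theories, there is $Y\in\mathcal{F}(M)$ with $Z(Y)=1$ in each of them.
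\end{definition}

\begin{proposition}\label{obstruct}
We have $H_Z(M)\subset I_Z(M)$. If $M$ embeds in $S^3$ then $M$ is unobstructed, and so every $H_Z(M)$ is trivial. If $\partial M$ is a torus, then $H_Z(M)=0$ unless $M$ is a homology solid torus. In that case, for any modulus $n$,
\[ H_Z(M)=\big(Z(M_0),Z(M_1),\dots,Z(M_{n-1})\big). \]
\end{proposition}

\proof
The inclusion is clear. By Fox's re-embedding theorem \cite{Fo}, $M$ embeds in $S^3$ if and only if $S^3\in\mathcal{F}(M)$. The statements about torus boundary follow from Alexander duality and Lemma \ref{cong}.
\qed

To state the converse we must describe its exceptions.

\begin{definition}
A chain is a manifold $N=C_1\cup\dots\cup C_s\cup V$, $s\geq1$, built from cable spaces $C_i$ and a solid torus $V$. The inner torus of $C_i$ is the outer torus of $C_{i+1}$, the inner torus of $C_s$ is $\partial V$, and the meridian of $V$ has distance at least two from the fiber of $C_s$.

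The chain is transparent if, for every prime $\ell$, some line in $H_1(\partial N;\F_\ell)$ can be transferred through $C_1,\dots,C_s$ in turn and arrives at a line other than that of the meridian of $V$.
\end{definition}

A line can be transferred through $C_i$ exactly when it is not the line of the fiber. If $\ell$ divides none of the cone orders of the $C_i$, the transfers are injective, so at most $s+1$ of the $\ell+1$ lines are excluded. Thus only finitely many primes need to be checked.

\begin{theorem}\label{ideals}
Suppose that $\partial M$ has genus at most one. The ideal $H_G(M)$ is trivial for every finite group $G$ if and only if either $M$ embeds in $S^3$, or $M$ becomes a transparent chain when its boundary spheres are capped off.
\end{theorem}

In particular, a hyperbolic manifold with torus boundary embeds in $S^3$ if and only if all its ideals $H_G$ are trivial.

\begin{theorem}\label{complete}
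Suppose that $\partial M$ has genus at most one. Then $M$ embeds in $S^3$ if and only if it is unobstructed. It suffices to use the theories $Z_r$ and $Z_G$.
\end{theorem}

\begin{theorem}\label{sharp}
Every closed oriented surface $F$ of genus at least two bounds a manifold $M$ that is unobstructed but does not embed in $S^3$. For every finite set of theories there is $M'\subset S^3$ with boundary $F$ such that $Z(M')=Z(M)$, up to a root of unity, in each of them. If $F$ is connected, $M$ can be taken hyperbolic.
\end{theorem}

The first step toward Theorem \ref{ideals} holds for every boundary.

\begin{proposition}\label{arith}
All the ideals $H_G(M)$ are trivial if and only if, for every finite group $Q$, some $Y\in\mathcal{F}(M)$ has $Z_Q(Y)=1$.
\end{proposition}

\proof
One direction is clear. For the other, suppose that $Z_Q(Y)>1$ for all $Y\in\mathcal{F}(M)$. If $\pi_1M$ is generated by $d$ elements, then so is every $\pi_1Y$. For a prime $\ell$, let $W$ be the regular representation of $Q$ over $\F_\ell$. Given $\phi:\pi_1Y\to Q$, let $c(\phi)\leq d|Q|$ be the dimension of the space of $1$-cocycles of $\pi_1Y$ with values in $W$. Put
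\[ P_{Y,\ell}(z)=\sum_\phi z^{c(\phi)} .\]
Lifts of $\phi$ to $W^j\rtimes Q$ are $j$-tuples of cocycles, so
\[ Z_{W^j\rtimes Q}(Y)=P_{Y,\ell}(\ell^j). \]

The trivial homomorphism has $c(\phi)=0$, because $H_1(Y)=0$. Every other $\phi$ has a nonzero coboundary, so $c(\phi)>0$. Thus $P_{Y,\ell}$ is nonconstant with constant term $1$. Its degree is at most $d|Q|$ and its coefficients lie between $0$ and $|Q|^d$. Therefore only finitely many polynomials occur as both $Y$ and $\ell$ vary.

Choose a large prime $p$ that splits completely in their common splitting field. Each polynomial has a root in $\F_p$, necessarily nonzero. By Dirichlet's theorem we may now take $\ell$ to be a primitive root modulo $p$. Let $G=\prod_{j=1}^{p-1}(W^j\rtimes Q)$. For every $Y\in\mathcal{F}(M)$,
\[ Z_G(Y)=\prod_{j=1}^{p-1}P_{Y,\ell}(\ell^j)\equiv0\pmod p .\]
Hence $H_G(M)\subset(p)$.
\qed

\section{Covers and Slopes}

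In this section we prove Theorems \ref{ideals} and \ref{complete}.

\subsection{Covers of the Pieces}
Let $P$ be a manifold bounded by tori $T_j$, and let $K_j\leq\pi_1T_j$ be subgroups of finite index. A finite cover of $P$ has {\em type} $(K_j)$ if every boundary component over $T_j$ is the cover corresponding to $K_j$.

\begin{lemma}\label{hyp}
Suppose that the interior of $P$ is hyperbolic of finite volume. There is a finite set of nontrivial elements of the groups $\pi_1T_j$ such that $P$ has a cover of type $(K_j)$ whenever the $K_j$ avoid this set.
\end{lemma}

\proof
By \cite[Theorem 3.1]{EG1} and its proof, $\pi_1P$ acts cocompactly on a CAT(0) cube complex $\mathcal{X}$, so that every cusp group fixes a point and every infinite cell stabilizer has finite index in a cusp group. The complex is dual to finitely many closed quasi-Fuchsian surfaces, supplied by \cite{CF}. Hence no parabolic element preserves a hyperplane.

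It follows that a cell with infinite stabilizer is a vertex $v$, and that the cusp group containing this stabilizer fixes some vertex $v'$. If $v\neq v'$, a subgroup of finite index in the cusp group would preserve each of the finitely many hyperplanes separating $v$ from $v'$. So $v=v'$. Thus every infinite cell stabilizer is an entire cusp group, and fixes its cell pointwise.

Let $K$ be the normal closure of the $K_j$. We apply two theorems, each valid when the $K_j$ avoid a suitable finite set. By \cite[Theorem 1.1]{O}, the group $\pi_1P/K$ is hyperbolic and the finite groups $\pi_1T_j/K_j$ inject into it. By a theorem of Groves and Manning \cite[\S6]{GrM} (see \cite[Proposition 4.1]{EG2}), $K\backslash\mathcal{X}$ is a CAT(0) cube complex under the following condition: whenever a conjugate of $\pi_1T_j$ has infinite intersection with the pointwise stabilizer of a cell, the corresponding conjugate of $K_j$ lies in that stabilizer. Distinct cusp groups intersect trivially, so by the preceding paragraph this holds for any $K_j$.

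Now $\pi_1P/K$ acts on $K\backslash\mathcal{X}$ cocompactly with finite stabilizers. By Agol's theorem \cite{A} it is residually finite. A finite quotient into which all the groups $\pi_1T_j/K_j$ inject gives the cover.
\qed

\begin{lemma}\label{seif}
Let $P$ be a Seifert space over a planar surface, with fiber $h$ and cone orders $p_i$. Suppose that $h$ has the same order $m$ in all the groups $\pi_1T_j/K_j$, and let $n_j$ be the index of $K_j\langle h\rangle$ in $\pi_1T_j$. If the sphere with cone orders $p_i$ and $n_j$ is a hyperbolic orbifold, then $P$ has a cover of type $(K_j)$.
\end{lemma}

\proof
Cover the orbifold by a closed surface, and take a further $m$-fold cover of that surface. These induce covers $P''\to P'\to P$, in which $P'$ and $P''$ are products of a circle with a surface with boundary. In both, every torus over $T_j$ has group $K_j\langle h\rangle$. This group has a homomorphism to $\Z/m$ with kernel $K_j$ that sends $h$ to $1$.

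These homomorphisms extend over such a product exactly when their values on the boundary of a section add up to zero. Pulling a section of $P'$ back to $P''$ multiplies the sum by $m$. So they extend over $P''$, and the resulting cyclic cover of $P''$ has type $(K_j)$ over $P$.
\qed

\subsection{Profinite Slopes}
Let $\Zh=\varprojlim\Z/n$. A {\em profinite slope} on a torus $T$ is an element $\alpha\in H_1(T;\Zh)$ that is nonzero modulo every prime, considered up to units. It is {\em rational} if it is a unit times an ordinary slope. A homomorphism from $\pi_1T$ to a finite group can be evaluated on $\alpha$. If $T=\partial N$, we say that $\alpha$ {\em kills} $N$ if no nontrivial homomorphism from $\pi_1N$ to a finite group sends $\alpha$ to $1$.

\begin{lemma}\label{pass}
Let $N=C\cup N'$, where $C$ is a cable space with outer torus $\partial N$. Let $\alpha=x+eh$ with $e\in\Zh$, and let $\alpha'$ be its transfer. Then $\alpha$ kills $N$ if and only if $\alpha'$ kills $N'$. If $\alpha$ is irrational, so is $\alpha'$.
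\end{lemma}

\proof
In a finite group the relation $\alpha=1$ says that $x=h^{-e}$, and the relation $(x^{-1}y)^ph^q=1$ then becomes $\alpha'=1$. So restriction to $\pi_1N'$ is a bijection between the two sets of homomorphisms. If $\alpha'$ is rational, some nonzero integer multiple of $e$ lies in $\Z$. Since $\Zh/\Z$ is torsion free, $e\in\Z$.
\qed

\begin{proposition}\label{chain}
Let $N$ be an irreducible homology solid torus that is killed by an irrational profinite slope $\alpha$. Then $N$ is a solid torus or a transparent chain.
\end{proposition}

\proof
Assume that $N$ is not a solid torus, and cut it along its JSJ tori into hyperbolic and Seifert pieces. As $N$ lies in a homology sphere, it contains no Klein bottle, no nonseparating torus, and no compact $3$-dimensional submanifold with torsion in its first homology. So each Seifert piece has planar base and pairwise coprime cone orders. Its cone points and boundary tori number at least three in all. We will use the fact that a sphere with at least three cone points is hyperbolic if some cone order is at least $7$ and at most one equals $2$.

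Let
\[ K(n)=\{\gamma\in\pi_1\partial N:\ \langle\gamma,\alpha\rangle\equiv0 \bmod n\}. \]
This subgroup has index $n$, and a homomorphism that is trivial on it sends $\alpha$ to $1$. We let $n$ run through large factorials. Since $\alpha$ is irrational, the groups $K(n)$ decrease to the trivial group.

For an integer $m$, assign $K(n)$ to $\partial N$ and $m\pi_1T$ to every JSJ torus $T$. {\em The pieces cannot all have covers of the assigned types.} If they did, we could take disjoint copies until the degrees agree, and glue them to a finite cover of $N$. The permutation representation of this cover would have kernel $K(n)$ on $\pi_1\partial N$. It would thus be nontrivial and send $\alpha$ to $1$.

Let $P$ be the piece containing $\partial N$. By Lemmas \ref{hyp} and \ref{seif}, every other piece has a cover of the assigned type for all large $m$. So $P$ has none when $m$ is large. By Lemma \ref{hyp}, $P$ is a Seifert space.

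Let $h$ be its fiber and put $u=\langle h,\alpha\rangle$, a nonzero element of $\Zh$. Take $m$ to be the order of $u$ in $\Z/n$, which tends to infinity with $n$. The index of $K(n)\langle h\rangle$ is $n_0=n/m$. This is prime to every cone order of $P$. Indeed, a common prime factor $\ell$ would give a surjection $\pi_1P\to\Z/\ell$ that is trivial on $h$, on $K(n)$ and on the JSJ tori, and it would extend to $\pi_1N$.

Suppose that $P$ has $c$ cone points and meets $b$ JSJ tori, so that $b+c\geq2$. Let $O$ be the closed orbifold of Lemma \ref{seif}. Its cone orders are those of $P$, together with $n_0$ and $b$ copies of $m$. Assume that at least three of these exceed $1$. If $b>0$, then $O$ is hyperbolic and $P$ has a cover of the assigned type. If $b=0$, then $\pi_1O$ is a nontrivial residually finite quotient of $\pi_1N$ in which $K(n)$ dies. Both are impossible. Hence $b+c=2$, and $n_0=1$ for all large $n$. The latter means that $u$ is a unit and $m=n$.

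If $b=2$, then $P$ is a pair of pants times a circle. Each of its JSJ tori maps onto $H_1(P;\Z/n)/\langle\alpha\rangle\cong(\Z/n)^2$, and the kernel on $\partial N$ is $K(n)$. This again gives a cover of the assigned type.

Two cases remain. Either $P$ is a cable space, or $N=P$ is the union of a cable space and a neighborhood of an exceptional fiber. In both cases $N=C\cup N'$, and $\alpha$ can be transferred through $C$ because $u$ is a unit. By Lemma \ref{pass} the transfer is irrational and kills $N'$. In the first case $N'$ is an irreducible homology solid torus with incompressible boundary and fewer pieces, and we repeat the argument. We conclude that $N$ is a chain, through which $\alpha$ is transferred to a profinite slope that kills $V$. The intersection number of this slope with the meridian is a unit. Reducing modulo each prime shows that the chain is transparent.
\qed

\subsection{The Converse}
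Capping off boundary spheres does not change $\mathcal{F}(M)$, so in both proofs we assume that there are none. If $M$ is closed, both theorems follow from Proposition \ref{arith} and the existence of finite quotients. So let $\partial M$ be a torus.

\proof[Proof of Theorem \ref{ideals}]
Suppose that all $H_G(M)$ are trivial. Then $M$ is a homology solid torus. Let $E_G$ be the set of $k\in\Zh$ such that no nontrivial homomorphism $\pi_1M\to G$ sends $\mu+k\nu$ to $1$. It is a union of congruence classes modulo $|G|$, and an integer $k$ belongs to it exactly when $Z_G(M_k)=1$. By Proposition \ref{arith} it is nonempty. Since $E_{G\times G'}=E_G\cap E_{G'}$ and $\Zh$ is compact, some $k$ lies in every $E_G$. That is, $\mu+k\nu$ kills $M$.

If $k\in\Z$, then $\pi_1M_k$ has no nontrivial finite quotient, so $M_k=S^3$. Otherwise the slope is irrational. The group of a closed summand of $M$ can have no nontrivial finite quotient, so $M$ is irreducible. By Proposition \ref{chain}, $M$ is a solid torus or a transparent chain.

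For the other direction, Proposition \ref{obstruct} leaves only the case of a transparent chain $M$. Choose a profinite slope $\alpha$ that reduces modulo each prime to a line as in the definition. An element of $\Zh$ is a unit if it is nonzero modulo every prime. So $\alpha$ can be transferred through the chain to a slope that kills $V$, and by Lemma \ref{pass} it kills $M$. In particular $\alpha$ spans $H_1(M;\F_\ell)$ for all $\ell$. Since $b_1(M)\geq1$, it follows that $H_1(M)=\Z$ and that $\alpha=\mu+k\nu$ up to a unit. Every $E_G$ contains $k$, and hence contains an integer. So $H_G(M)$ is trivial.
\qed

\proof[Proof of Theorem \ref{complete}]
Suppose that $M$ is unobstructed for the theories $Z_r$ and $Z_G$. By Lemma \ref{habiro} and (\ref{casson}), for every $G$ and $n$ there is $k\in E_G$ with
\[ 6\big(\lambda(M_0)+k\,a(M)\big)\equiv0\pmod n .\]
By compactness there is $k\in\Zh$ such that $\mu+k\nu$ kills $M$ and $k\,a(M)=-\lambda(M_0)$.

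If $M$ does not embed in $S^3$, the preceding proof shows that $k\notin\Z$ and that $M$ is a chain. Apply (\ref{cable}) to its cable spaces in turn. Each $t$ is nonzero, being prime to $p$, and $|t|\geq2$ for the innermost one. Thus $a(M)>0$. Since $\Zh/\Z$ is torsion free, $k\in\Z$, a contradiction.
\qed

\section{Higher Genus and Examples}

Our counterexamples come from the equation $(3e+1)(2f+1)=0$, which is solvable modulo every integer but not in integers.

\subsection{A Pair of Cable Spaces}
Let $C_1$ and $C_2$ be cable spaces of types $(2,1)$ and $(3,1)$, with generators $x_i,y_i,h_i$. Form $X$ by gluing their inner tori so that
\[ y_2=y_1,\qquad h_2=h_1+6y_1 .\]
Then $X$ is irreducible and is bounded by two tori. The transfers of $x_1+eh_1$ and $x_2+fh_2$ are
\[ v=2y_1+(2e+1)h_1,\qquad w=3y_1+(3f+1)h_2 .\]
With $\langle h_1,y_1\rangle=1$ we find
\begin{equation}\label{numbers}
\begin{gathered}
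\langle v,h_2\rangle=4(3e+1),\qquad \langle h_1,w\rangle=9(2f+1),\\
\langle v,w\rangle=1+6(3e+1)(2f+1).
\end{gathered}
\end{equation}

\begin{lemma}\label{noembed}
The manifold $X$ does not embed in $S^3$.
\end{lemma}

\proof
Otherwise $S^3$ is a Dehn filling of $X$. Neither slope is a fiber, since $S^3$ has no lens space summand. The middle torus bounds a solid torus on at least one side. If it does so on just one side, the first line of (\ref{numbers}) shows that the filling is a Seifert space with three exceptional fibers. If it does so on both sides, the second line shows that $\langle v,w\rangle\neq\pm1$. In neither case is the filling $S^3$.
\qed

\begin{lemma}\label{local}
For every $n$ there is $Y\in\mathcal{F}(X)$ with $\lambda(Y)\equiv0\pmod n$ that can be turned into $S^3$ by $n$-surgeries.
\end{lemma}

\proof
We may assume that $18$ divides $n$. Write $n=n_1n_2$, with $n_1$ odd and $n_2$ a power of two. Choose $e$ and $f$ so that $n_2\mid 3e+1$ and $n_1\mid 2f+1$. We begin with the slopes $\beta_1=x_1+eh_1$ and $\beta_2=x_2+fh_2$ and change them three times. Throughout, the coefficient $s_i$ of $x_i$ in $\beta_i$ will stay congruent to $1$ modulo $n$.

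Filling along $\beta_1$ alone gives a homology solid torus $D(3,|t_2|)$, where $t_2=4(3e+1)$. Take a basis $\mu,\nu$ for its boundary as in Section 2. By (\ref{numbers}), for a suitable sign of $\mu$, the slope $\beta_2$ is homologous to $g\mu$ with $g\equiv1\pmod n$. Replace $\beta_2$ by $\beta_2-(g-1)\mu$. The filling of $X$ is now a homology sphere.

Next add $k\nu$ to $\beta_2$, where $n_1\mid k$. This changes $s_2$ by $\pm3kt_2$, a multiple of $n$. By (\ref{casson}) and (\ref{cable}) it changes $\lambda$ by $k(t_2^2-1)/3$. As $(t_2^2-1)/3$ is odd, we can arrange that $n_2\mid\lambda$.

Filling along the new $\beta_2$ alone gives a homology solid torus $N=C_1\cup D(3,|s_2|)$. Let $t_1$ be the class of $h_1$ in the homology of $D(3,|s_2|)$. Up to sign, it is the determinant of $h_1$ and $\beta_2$ in $H_1(C_2)=\Z^2$. Since $\beta_2$ has not changed modulo $n_1$,
\[ t_1\equiv\pm9(2f+1)\equiv0\pmod{n_1}. \]
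Add $k'$ times the longitude of $N$ to $\beta_1$, where $n_2\mid k'$. This changes $s_1$ by $\pm2k't_1$, a multiple of $n$. It changes $\lambda$ by $k'a(N)$, where
\[ a(N)=\frac{4(s_2^2-1)}{3}+\frac{t_1^2-1}{8}. \]
Because $9\mid n$, we have $8a(N)\equiv-1$ modulo every prime factor of $n_1$. So we can arrange that $n\mid\lambda$. Let $Y$ be the resulting homology sphere.

Since $s_1\equiv s_2\equiv1\pmod n$, two $n$-surgeries turn $Y$ into a filling of $X$ in which both sides of the middle torus are solid tori. Let $v',w'$ be their meridians. The order of the first homology of a filling is, up to sign, the determinant of its slopes in $H_1(X)=\Z^2$. Hence $\langle v',w'\rangle\equiv\pm1\pmod n$. A third $n$-surgery replaces $w'$ by a slope at distance one from $v'$, and yields $S^3$.
\qed

\begin{proposition}\label{unob}
The manifold $X$ is unobstructed.
\end{proposition}

\proof
Given finitely many theories, let $n'$ be a common modulus divisible by $3$. Let $n$ be a multiple of $n'$ that is also a modulus for all $Z_r$ with $3\leq r\leq n'$. Take $Y$ from Lemma \ref{local}. By Lemma \ref{cong} there is one integer $j$ with $Z(Y)=\zeta^j$ in all these theories.

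For $Z_3$ we have $\zeta=e^{2\pi i/24}$ and $Z_3(Y)=1$, so $24\mid j$. Therefore $Z_r(Y)=e^{-2\pi i(j/4)/r}$ for $3\leq r\leq n'$. Lemma \ref{habiro} gives $j/4\equiv\pm6\lambda(Y)\equiv0\pmod{n'}$. So $\zeta^j=1$ in each of the given theories.
\qed

\subsection{Arbitrary Boundary}
It remains to change the boundary of $X$ without creating an embedding.

\proof[Proof of Theorem \ref{sharp}]
Let $X_0$ be the exterior of an arc joining the two boundary tori of $X$. Its boundary consists of two punctured tori $F_1,F_2$ and an annulus $A$. Tie a local trefoil in the arc, and call the new exterior $X_1$. Then $X_1=X_0\cup_AE$, where $E$ is the trefoil exterior and $A$ is a meridional annulus in $\partial E$.

Suppose that $X_1\subset S^3$. The closure of $S^3-E$ is a solid torus in which $F_1$ and $F_2$ are properly embedded. By the loop theorem $F_1\cup F_2$ has a compressing disk, which lies in $X_0$ or outside $X_1$. Compressing shows that some $\partial F_i$ bounds a disk on the same side. A disk in $X_0$ would give a sphere in $X$ meeting the arc once, contrary to irreducibility. A disk outside $X_1$ could be thickened and added to $X_1$ to give a copy of $X$, contrary to Lemma \ref{noembed}. So $X_1$ does not embed in $S^3$.

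If $F$ has at least two components of positive genus, start with $X$. Otherwise start with $X_1$. Remove balls, small handlebodies and boundary-parallel tunnels from a collar of the boundary, so as to obtain $M$ with $\partial M=F$. Since $M$ contains a copy of the starting manifold, it does not embed in $S^3$. Every Dehn filling of $X$ is a filling of $M$, so $M$ is unobstructed by Proposition \ref{unob}.

Given finitely many theories with common modulus $n$, take $Y$ from Lemma \ref{local}. By general position, the $n$-surgeries that turn $Y$ into $S^3$ can be performed on a link missing the handlebodies of $Y-M$. They turn $M$ into a submanifold $M'$ of $S^3$, and Lemma \ref{cong} applies.

If $F$ is connected, we may take $M$ to be the exterior of a union of arcs in $X$. By Kawauchi's theorem on almost identical imitations \cite{Ka}, there is another union of arcs in $X$ whose exterior $M^*$ is hyperbolic and has a map to $M$ that restricts to a homeomorphism of the boundaries. Every filling of $M^*$ maps with degree one to a filling of $M$, and so is not simply connected. Thus $M^*$ does not embed in $S^3$. Every Dehn filling of $X$ is a filling of $M^*$, so the other arguments apply unchanged.
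\qed

\subsection{Two Examples}
The exceptions in Theorem \ref{ideals} do occur. Let $M=D(2,5)$ be the exterior of the fiber of order three in the Poincar\'e sphere. View it as a chain with one cable space, of cone order two. Only the prime $2$ needs to be checked. There every transfer is the line of the fiber, which differs from that of the meridian. So $M$ is transparent. The members of $\mathcal{F}(M)$ are Seifert spaces with cone orders $2$, $5$ and $|3+10k|$, so $M$ does not embed in $S^3$. Thus finite groups alone do not suffice in Theorem \ref{complete}.

Finally, Theorem \ref{ideals} would be false for the ideals $I_Z$. By \cite{My} there is a knot in $S^1\times S^2$ that generates the fundamental group and has hyperbolic exterior $M$. This is a homology solid torus, and filling along $\nu$ gives $S^1\times S^2$. By Property R \cite{Ga}, $M$ does not embed in $S^3$.

Let $r$ be an odd prime and $q=e^{2\pi i/r}$. By \cite{KM}, $Z_r$ is the product of the $SO(3)$ invariant with $Z_3$ or its conjugate. The filling $Y$ along $\nu+r\mu$ has homology of odd order, so $Z_3(Y)$ is a root of unity. The $r$th power of a Dehn twist acts trivially in the $SO(3)$ theory. Hence the $SO(3)$ invariant of $Y$ is a unit times that of $S^1\times S^2$, which divides a power of $1-q$. On the other hand $Z_r(M_0)\equiv1$ modulo $1-q$. It follows that $I_r(M)$, $I_r^{TV}(M)$ and the ideal of \cite{GM} are all trivial.

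The same holds for a finite group $G$. The ideal $I_G(M)$ contains $Z_G(S^1\times S^2)=|G|$. Let $P$ be a Sylow $\ell$-subgroup of $G$, of index $m$, and let $Y$ now be the filling along $\nu+m\mu$. Conjugation by $P$ shows that $Z_G(Y)$ is congruent modulo $\ell$ to the number of homomorphisms to the centralizer of $P$. This centralizer is the product of the center of $P$ with a group $R$ of order dividing $m$. There is no nontrivial homomorphism to the first factor, since $H_1(Y)=\Z/m$. There are $|R|$ homomorphisms to the second, since $\mu^m$ dies in $R$. So $Z_G(Y)$ is prime to $\ell$, and $I_G(M)$ is trivial. Yet by Theorem \ref{ideals} one of the ideals $H_G(M)$ is proper, and detects that $M$ does not embed in $S^3$.

\end{document}
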